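\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\hA}{\hat{A}}
\newcommand{\hB}{\hat{B}}
\newcommand{\hC}{\hat{C}}
\newcommand{\hD}{\hat{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{Approximating node-weighted survivable networks \\ under node failures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em request} in an undirected graph $G=(V,E)$ is a triple $(X,s,t)$ with $s,t \in V$ and
$X \subseteq V \sm \{s,t\}$. A node set $P$ {\em satisfies} the request if $G[P]-X$ has an $st$-path.
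We study the problem of finding a minimum-cost node set that satisfies a list of requests, each with
$|X| \leq k$. It includes {\sf Node-Weighted Survivable Network} with node-connectivity requirements
at most $k$. For that problem the best ratio previously known was $O(k^4 \log^2 n)$, where $n=|V|$,
while the known lower bound for fixed $k$ is $\Omega(\log n)$.
We close this gap for every fixed $k$.
For a list of $m$ requests we give a deterministic algorithm with ratio $O(k^6+k^3 \log(mn))$,
whose running time is polynomial when $k$ is fixed.
This gives ratio $O(k^6+k^4 \log n)$ for {\sf Node-Weighted Survivable Network}, and ratio $O(\log n)$
for the node-weighted versions of flexible and relative survivable network design with fixed parameters.
\end{abstract}

\section{Introduction}

\subsection{Problem definition and main results}

All graphs are undirected. For a graph $G=(V,E)$ we write $n=|V|$, and $G[P]$ is the subgraph induced by
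$P \subseteq V$. Given node costs $c$, let $c(P)=\sum_{v \in P} c_v$.

\begin{definition}
A {\em request} is a triple $d=(X,s,t)$ with $s,t \in V$ and $X \subseteq V \sm \{s,t\}$.
A set $P \subseteq V$ {\em satisfies} $d$ if $G[P]-X$ contains an $st$-path.
The {\em width} of a list of requests is the largest size of a set $X$ in it.
\end{definition}

The set $X$ is a set of nodes that may fail together. The following problem is a node version of the
bulk-robust model of \cite{ASZ,CJ}.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Node-Weighted Bulk-Robust Network} \\
{\em Instance:} \ A graph $G=(V,E)$ with non-negative integer node costs $\{c_v:v \in V\}$, and a list
$\cD$ of $m$ requests, all satisfied by $V$. \\
{\em Objective:} Find a minimum-cost set $P \subseteq V$ that satisfies every request in $\cD$.
\end{minipage}}
\end{center}

Edge costs and edge failures are included, since an edge can be subdivided by a node that carries its cost
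and fails in its place.

For width $0$ this is {\sf Node-Weighted Steiner Forest}. That problem has ratio $O(\log n)$ and is at least
as hard as {\sf Set Cover} \cite{KR}, so it has no ratio $o(\log n)$ unless P=NP \cite{DS}.
We show that any fixed number of failures changes the ratio only by a constant factor.

\begin{theorem} \label{t:main}
For $k \geq 1$, {\sf Node-Weighted Bulk-Robust Network} of width at most $k$ has a deterministic algorithm
with approximation ratio
$$O\left(k^6+k^3 \log (mn)\right).$$
The running time is polynomial in the input size, $n^k$ and $2^{k^3}$.
Thus for every fixed $k$ the problem has a polynomial time $O(\log n)$-approximation algorithm,
and this is best possible up to a constant factor unless {\em P=NP}.
\end{theorem}

The last sentence uses that there are only $n^{O(k)}$ distinct requests.

\subsection{Related work and applications}

Our main application is to the following classical problem.

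\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
{\sf Node-Weighted Survivable Network} \\
{\em Instance:} \ A graph $G=(V,E)$ with costs on the nodes and on the edges, and integer requirements
$r(s,t) \leq k$ on pairs of nodes. \\
{\em Objective:} Find a minimum-cost subgraph that has $r(s,t)$ internally disjoint $st$-paths for every
pair $s,t$.
\end{minipage}}
\end{center}

Klein and Ravi \cite{KR} obtained ratio $O(\log n)$ for $k=1$, and Nutov \cite{N10} obtained it for $k=2$.
For edge costs and general $k$, Chuzhoy and Khanna \cite{CK} gave ratio $O(k^3 \log n)$ by a reduction to
$O(k^3 \log n)$ instances of element-connectivity.
With node costs, each of these instances loses a further logarithmic factor.
This leads to the ratio $O(k^4 \log^2 n)$ of Nutov \cite{N12}; see \cite{CEV,Fuk} for LP-based algorithms
for node costs. With node costs, a single logarithm was known for fixed $k$ in the rooted and subset
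cases \cite{N12}. For general requirements we know of no published ratio $o(\log^2 n)$ for any fixed $k \geq 3$.

To apply Theorem~\ref{t:main}, subdivide every edge, and list all requests $(X,s,t)$ with $|X|<r(s,t)$.
By Menger's Theorem, the node sets that satisfy this list correspond to the feasible subgraphs.
We may keep only the $k$ cheapest edges between any two nodes, so $\log m=O(k \log (kn))$.

\begin{corollary} \label{c:sn}
{\sf Node-Weighted Survivable Network} has a deterministic algorithm with ratio $O(k^6+k^4 \log n)$,
which runs in polynomial time for every fixed $k$. Hence for every fixed $k \geq 1$ the best ratio
achievable in polynomial time is $\Theta(\log n)$, unless {\em P=NP}.
\end{corollary}

The algorithm of \cite{N12} is polynomial also when $k$ is part of the input, and ours is not.

Two other failure models have been studied with edge costs.
In {\em flexible} network design \cite{AHM,CJ} some edges are unsafe, and a pair must remain
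$p$-edge-connected after any $q$ unsafe edges are deleted.
In {\em relative} network design \cite{DKK} a pair $s,t$ must remain connected after any deletion of fewer
than $r(s,t)$ edges that leaves it connected in $G$.
Chekuri and Jain \cite{CJ} expressed both as bulk-robust instances, of widths $p+q-1$ and $\max r(s,t)-1$.
For edge costs and edge failures of width $k$ they obtained ratio $\tilde{O}(k^2 \log^2 n)$.
Listing the failure sets in the same way gives the following.

\begin{corollary}
For fixed $p,q$ and fixed maximum requirement, flexible and relative network design with node costs have
polynomial time $O(\log n)$-approximation algorithms. The same holds if nodes can fail as well as edges.
\end{corollary}

Our starting point is Nutov's method for covering crossing biset-families \cite{N}, which builds on
\cite{KN,FL}. There, the members that contain exactly one inclusion-minimal member form a subfamily that
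can be covered exactly, and covering it lowers the number of minimal members.
A primal-dual phase, which pays only for the subfamily it has grown, first makes this number small.
A logarithmic algorithm then finishes the job.

We also work in two stages, and their costs add up, so the logarithm is paid once.
The first stage uses the subfamilies of \cite{N} to merge components along separators that no $k$ failures
can split. Afterwards each failure set leaves at most $k^3$ components that matter.
The other components are only weakly used by a fractional solution, and we treat them as Steiner nodes that
never fail. The second stage is then a covering problem with polynomially many constraints.
The main new points are this reduction to few components (Lemma~\ref{l:ports}), and a partition of the
requests that avoids charging a node of the optimum many times (Lemma~\ref{l:share}).

Several other ingredients are borrowed.
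Raising the width one unit at a time is from \cite{ASZ}, and reductions of the resulting step to
{\sf Hitting Set} appear in \cite{ASZ,GKR,CJ}.
Buying spiders is due to Klein and Ravi \cite{KR}, and comparing them to an LP to Guha et al.\ \cite{GMNS}.
Theorem~\ref{t:link} is a variant of the spider-cover results of \cite{N12,CEV,Fuk}; we prove the form we need.
Lemma~\ref{l:nested} is the uncrossing argument of Gomory and Hu \cite{GH}.
We use the ellipsoid method in the round-or-cut manner of Carr et al.\ \cite{CFLP}.

\section{Proof of Theorem~\ref{t:main}}

From now on ``polynomial'' means polynomial in the input size, $n^k$ and $2^{k^3}$.
For a vector $x$ indexed by nodes let $x(Z)=\sum_{v \in Z} x_v$ and $c(x)=\sum_v c_v x_v$.

\subsection{Reduction to a rounding problem}

\begin{definition}
An {\em augmentation instance of order $k$} consists of $G$, $c$, a set $V_0$ of paid nodes, and a list of
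requests such that every request $(X,s,t)$ in it has the following properties:
$s,t \in V_0$, $|X|=k$, $V_0$ does not satisfy $(X,s,t)$, and $V_0$ satisfies $(X',s,t)$ for every proper
subset $X'$ of $X$. A {\em solution} is a set $F \subseteq V \sm V_0$ such that $V_0 \cup F$ satisfies all
the requests.
\end{definition}

For each $v \in X$ the graph $G[V_0]-(X \sm \{v\})$ has an $st$-path, and this path passes through $v$.
This gives the following.

\begin{fact} \label{f:full}
For every request $(X,s,t)$ of an augmentation instance we have $X \subseteq V_0$, and every node of $X$ has
a neighbor in the component of $s$ and a neighbor in the component of $t$ of $G[V_0]-X$.
\end{fact}

An inequality is {\em valid} if the characteristic vector of every solution satisfies it.

\begin{proposition} \label{p:round}
There is a polynomial time algorithm that, given a feasible augmentation instance of order $k$ with $m$
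requests and a rational $x \in [0,1]^{V \sm V_0}$, returns one of the following.
\begin{itemize}
\item[{\em (i)}] A solution of cost at most $\rho \cdot c(x)$, where
$\rho=O\left((k+1)^2(k^3+\log(mn))\right)$.
\item[{\em (ii)}] A valid inequality that $x$ violates, whose encoding length is polynomial in the size of
the instance alone.
\end{itemize}
\end{proposition}

We first derive Theorem~\ref{t:main}.
For an integer $b$, run the ellipsoid method \cite{GLS} on $\{x \in [0,1]^{V \sm V_0}:c(x) \leq b\}$,
with the algorithm of Proposition~\ref{p:round} as the separation routine.
Within polynomially many steps it either gets a solution of cost at most $\rho b$, or collects valid
inequalities that no point of this set satisfies. In the second case every solution costs more than $b$.
Binary search on $b$ therefore gives ratio $\rho$ for augmentation instances.

Given an instance of width at most $k$, buy all the nodes $s,t$ of the requests.
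Then for $h=0,\ldots,k$ consider the unsatisfied requests $(X',s,t)$ with $|X'|=h$ and $X' \subseteq X$ for
some $(X,s,t) \in \cD$. They form an augmentation instance of order $h$ with at most $2^k m$ requests.
The unpaid nodes of an optimal solution of the original instance are a solution to it.
Solving these $k+1$ instances in turn gives the ratio in Theorem~\ref{t:main}.

It remains to prove Proposition~\ref{p:round}, so fix an augmentation instance of order $k$ and a vector $x$.
For every request $(X,s,t)$ the inequalities
\begin{equation} \label{e:flow}
x(Z) \geq 1 \qquad \mbox{for all } Z \subseteq V \sm V_0 \mbox{ that meet every $st$-path of } G-X
\end{equation}
are valid, and they can be checked by a minimum cut computation.
If one fails, we return it. So assume that they all hold.

\subsection{The first stage}

A {\em biset} is a pair $\hA=(A,A^+)$ with $A \subseteq A^+ \subseteq V$.
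Its {\em inner part} is $A$, its {\em outer part} is $A^+$, and its {\em boundary} is $\partial A=A^+ \sm A$.
We write $A^*=V \sm A^+$, and call $\hA^*=(A^*,V \sm A)$ the {\em co-biset} of $\hA$.
Intersection, union and inclusion of bisets are taken componentwise, and $\hA \sm \hB=\hA \cap \hB^*$.

The first stage has rounds $j=0,\ldots,k$. Round $j$ enlarges the set $V_j$ of paid nodes to a set $V_{j+1}$.
Let $G_j=G[V_j]$, and put
$$\theta=\frac{1}{2(k+1)} \ .$$

\begin{definition}
A set $Y \subseteq V_j$ is {\em inseparable} in $G_j$ if, for every set $R$ of at most $k$ nodes, no two
nodes of $Y \sm R$ lie in different components of $G_j-R$.
A {\em $j$-hub} is a set $Y$ of $j$ nodes that is inseparable in $G_j$, and is the set of neighbors in $G_j$
of some component of $G_j-X$, for some request $(X,s,t)$.
A {\em piece} of a $j$-hub $Y$ is a component of $G_j-Y$ whose set of neighbors in $G_j$ is exactly $Y$.
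\end{definition}

\begin{definition}
Let $Y$ be a $j$-hub. A {\em $Y$-cut} is a biset $\hA$ such that $\partial A \cap V_j=Y$ and no edge of $G$
joins $A$ to $A^*$. We write $Z(\hA)=\partial A \sm V_j$, and call $x(Z(\hA))$ the {\em weight} of $\hA$.
The cut {\em separates} two pieces of $Y$ if one lies in $A$ and the other in $A^*$.
Two distinct pieces of $Y$ are {\em linked} if every $Y$-cut that separates them has weight at least $\theta$.
\end{definition}

Every component of $G_j-Y$ lies in $A$ or in $A^*$.
There are at most $mn$ hubs in a round, and the hubs and the linked pairs can be found by minimum cut
computations.

\begin{lemma} \label{l:uncross}
Let $Y,Y'$ be $j$-hubs. Let $\hA$ be a $Y$-cut that separates a pair $p$ of pieces of $Y$, and let $\hB$ be
a $Y'$-cut that separates a pair $p'$ of pieces of $Y'$.
After possibly replacing $\hA$ or $\hB$ or both by their co-bisets, $\hA \sm \hB$ is a $Y$-cut,
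$\hB \sm \hA$ is a $Y'$-cut, and one of the following holds.
\begin{itemize}
\item[{\em (i)}] $\hA \sm \hB$ separates $p$ and $\hB \sm \hA$ separates $p'$.
\item[{\em (ii)}] $Y=Y'$, each of $\hA,\hB$ separates both $p$ and $p'$, and both differences separate $p$.
\end{itemize}
Every node lies in as many of the boundaries of the two differences as of the boundaries of $\hA$ and $\hB$.
\end{lemma}
\begin{proof}
The biset $\hA \sm \hB$ has inner part $A \cap B^*$ and boundary $(\partial A \sm B) \cup (\partial B \cap A)$,
and the complement of its outer part is $A^* \cup B$.
This gives the last assertion, and shows that no edge of $G$ goes across either difference.
So the differences are a $Y$-cut and a $Y'$-cut as soon as $Y \cap B=Y' \cap A=\emptyset$.

Suppose that $Y \neq Y'$. The hubs have the same size, so $Y \sm Y'$ is nonempty, and by inseparability it
lies in one component of $G_j-Y'$. We may thus assume that $Y \sm Y' \subseteq B^*$, and similarly that
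$Y' \sm Y \subseteq A^*$. Then $Y \cap B=Y' \cap A=\emptyset$.
A piece of $Y$ inside $A$ avoids $Y'$ and is adjacent to $Y \sm Y'$, so it lies in $B^*$.
Hence $\hA \sm \hB$ separates $p$. By symmetry $\hB \sm \hA$ separates $p'$.

Suppose that $Y=Y'$; then $Y \cap B=Y' \cap A=\emptyset$ for any choice of co-bisets.
If $\hB$ does not separate $p$, we may assume that both pieces of $p$ lie in $B^*$, and that the piece of $p'$
that lies in $B$ lies also in $A^*$. Then (i) holds. The case when $\hA$ does not separate $p'$ is symmetric.
In the remaining case both cuts separate both pairs. We may then assume that one piece of $p$ lies in
$A \cap B^*$ and the other in $B \cap A^*$, which gives (ii).
\end{proof}

To break ties between cuts, number the unordered pairs of nodes $1,2,\ldots$, and let $w(\hA)$ be the sum of
$2^i$ over the pairs $i$ with one node in $A$ and the other in $A^*$.
Compare cuts lexicographically by $\omega(\hA)=(x(Z(\hA)),w(\hA))$.
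If $A$ and $A^*$ are nonempty, then $w(\hA)$ determines $\hA$ up to taking the co-biset.
For every $j$-hub $Y$ and every two pieces of $Y$ that are not linked, take the $\omega$-minimum $Y$-cut that
separates them. It is a minimum cut in a network with node and edge capacities, so it can be found in
polynomial time. Let $\cL_j$ consist of these cuts and their co-bisets.
Every member of $\cL_j$ has weight less than $\theta$.

\begin{lemma} \label{l:nested}
For any $\hA,\hB \in \cL_j$, one of $\hA,\hA^*$ is contained in one of $\hB,\hB^*$.
\end{lemma}
\begin{proof}
Let $\hA$ be the minimum for $p$ and $\hB$ the minimum for $p'$, and apply Lemma~\ref{l:uncross}.
In case (ii) we get $\omega(\hA)=\omega(\hB)$, so $\hA \in \{\hB,\hB^*\}$.

Consider case (i). A pair of nodes counted in $w$ for one of the differences is counted for $\hA$ or $\hB$,
and a pair counted for both differences is counted for both $\hA$ and $\hB$.
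Together with the last assertion of Lemma~\ref{l:uncross}, this gives
$\omega(\hA \sm \hB)+\omega(\hB \sm \hA) \leq \omega(\hA)+\omega(\hB)$.
By the minimality of $\hA$ and $\hB$ we get $\omega(\hA \sm \hB)=\omega(\hA)$.
The inner part of $\hA \sm \hB$ is a nonempty subset of $A$, so $\hA \sm \hB=\hA$, that is,
$\hA \subseteq \hB^*$.
\end{proof}

The purchase made in round $j$ is described in the next theorem, which we prove in Section~\ref{s:link}.
Here $H(n)=1+1/2+\cdots+1/n$.

\begin{theorem} \label{t:link}
One can compute in polynomial time a set $V_{j+1} \supseteq V_j$ with
$c(V_{j+1} \sm V_j) \leq 4H(n)\,c(x)/\theta$, such that any two linked pieces of any $j$-hub $Y$ lie in the
same component of $G[V_{j+1}]-Y$.
\end{theorem}

Let $V'=V_{k+1}$ and $G'=G[V']$. The first stage costs at most $8(k+1)^2 H(n)\,c(x)$.
Call a request {\em open} if $V'$ does not satisfy it. If no request is open, we are done.

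If $(X,s,t)$ is open, then $X$ is not a $k$-hub.
Otherwise the components of $s$ and $t$ in $G_k-X$ would be pieces of $X$, by Fact~\ref{f:full}.
They would be linked by (\ref{e:flow}), and round $k$ would connect them.
Consequently $X \sm Y \neq \emptyset$ for every hub $Y$ of every round.

\subsection{Labels and ports}

We now partition the open requests according to their position with respect to the families $\cL_j$.

\begin{lemma} \label{l:side}
Let $d=(X,s,t)$ be an open request and let $Y$ be a $j$-hub.
\begin{itemize}
\item[{\em (i)}] $X \sm Y$ lies in a single component $O_Y(d)$ of $G_j-Y$.
If $Y \subseteq X$, then $O_Y(d)$ is a piece of $Y$.
\item[{\em (ii)}] If $\hA$ is a $Y$-cut with $O_Y(d) \subseteq A$ and $s \in A^*$, then the component of $s$
in $G_j-X$ meets $Y$. The same holds for $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K_s$ and $K_t$ be the components of $s$ and $t$ in $G_j-X$.
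They are distinct, and by Fact~\ref{f:full} each is adjacent to every node of $X$.
Since $Y$ is inseparable, one of them avoids $Y$, and it connects $X \sm Y$ in $G_j-Y$.
If $Y \subseteq X$, then $O_Y(d)$ contains $K_s$, and so is adjacent to all of $Y$. This proves (i).
For (ii), $K_s$ together with a node of $X \sm Y$ is a connected subgraph of $G_j$ that meets both $A^*$ and $A$.
It therefore meets $\partial A \cap V_j=Y$.
\end{proof}

We say that $d$ {\em lies in} a $Y$-cut $\hA$ if $O_Y(d) \subseteq A$, or equivalently if
$X \cap A \neq \emptyset$. An open request lies in exactly one of $\hA$ and $\hA^*$.

\begin{definition}
The {\em label} of an open request $d=(X,s,t)$ is the set of pairs $(j,\hA)$ such that $\hA \in \cL_j$ and
$d$ lies in $\hA$.
A piece $K$ of a $j$-hub $Y \subseteq X$ is {\em remote} from $d$ if $K \neq O_Y(d)$ and $K$ is not linked
to $O_Y(d)$.
The set $U_\lambda$ of {\em ports} of a label $\lambda$ consists of the nodes of $V_0$ that belong to no piece
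remote from a request with label $\lambda$.
\end{definition}

Only labels of open requests are considered, so there are at most $m$ labels.

\begin{lemma} \label{l:ports}
Let $d=(X,s,t)$ be an open request with label $\lambda$.
\begin{itemize}
\item[{\em (i)}] $X \subseteq U_\lambda$.
\item[{\em (ii)}] The components of $s$ and $t$ in $G'-X$ both meet $U_\lambda$.
\item[{\em (iii)}] At most $k^3$ components of $G'-X$ meet $U_\lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K$ be a piece of a $j$-hub $Y$ that is remote from a request $d'=(X',s',t')$ with label $\lambda$.
Some $Y$-cut $\hA \in \cL_j$ has $O_Y(d') \subseteq A$ and $K \subseteq A^*$.
Then $d$ lies in $\hA$ too, so $X \cap K=\emptyset$. Since $X \subseteq V_0$, this proves (i).

If $s \notin U_\lambda$, then $s$ belongs to such a piece $K$.
By Lemma~\ref{l:side}(ii) the component of $s$ in $G_j-X$ meets $Y$, and
$Y \subseteq X' \subseteq U_\lambda$ by (i). The same applies to $t$, which proves (ii).

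We prove (iii). For $j=0,\ldots,k$ in turn, {\em mark} every component of $G_j-X$ that meets $U_\lambda$,
has exactly $j$ neighbors in $G_j$, contains no set marked earlier, and whose set of neighbors is not a $j$-hub.
The marked sets are connected and pairwise disjoint.
A set marked at step $j$ has two neighbors in $X$ that can be separated in $G_j$ by deleting at most $k$ other
nodes. Assign the set to this pair of nodes.
No pair receives $k+1$ sets: at the step $j$ when the last of them is marked, they would give $k+1$ internally
disjoint paths in $G_j$ between the two nodes. Hence at most $k\binom{k}{2} \leq k^3$ sets are marked.

We claim that for $j=0,\ldots,k+1$, every component of $G_j-X$ that meets $U_\lambda$ and has fewer than $j$
neighbors in $G_j$ contains a marked set. For $j=k+1$ this gives (iii), and for $j=0$ it is vacuous.

Let $Q$ be a component of $G_{j+1}-X$ that meets $U_\lambda$ and has at most $j$ neighbors.
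Since $U_\lambda \subseteq V_0$, it contains a component $K$ of $G_j-X$ that meets $U_\lambda$.
Let $Y \subseteq X$ be the set of neighbors of $K$ in $G_j$; they are also neighbors of $Q$.
If $|Y|<j$, we use induction. If $|Y|=j$ and $Y$ is not a $j$-hub, then $K$ is marked or contains a marked set.
Suppose finally that $Y$ is a $j$-hub. Then $K$ is a piece of $Y$.
It differs from $O_Y(d)$, which meets $X$, and it is not remote from $d$, since it meets $U_\lambda$.
So $K$ is linked to $O_Y(d)$, and by Theorem~\ref{t:link} there is a path in $G_{j+1}-Y$ from $K$ to $X \sm Y$.
Thus $Q$ has a neighbor in $X \sm Y$ in addition to the $j$ nodes of $Y$, a contradiction.
\end{proof}

The next lemma shows that a label can be shielded from the other labels by cuts of small total weight.

\begin{lemma} \label{l:guards}
One can choose in every label $\lambda$ at most $k+1$ members, called its {\em guards}, so that of any two
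distinct labels, one has a guard that does not belong to the other.
\end{lemma}
\begin{proof}
Fix an open request $d_0$. For an open request $d$ with label $\lambda$, let $\cM_j(\lambda)$ be the family of
cuts in $\cL_j$ in which $d$ lies and $d_0$ does not.
The families $\cM_0(\lambda),\ldots,\cM_k(\lambda)$ determine $\lambda$.

Let $\hA,\hB \in \cM_j(\lambda)$.
We cannot have $\hA \subseteq \hB^*$, as $d$ lies in $\hA$ and not in $\hB^*$.
We cannot have $\hA^* \subseteq \hB$, as $d_0$ lies in $\hA^*$ and not in $\hB$.
By Lemma~\ref{l:nested},$\cM_j(\lambda)$ is therefore a chain. If it is nonempty and $\hA$ is its smallest member, let $(j,\hA)$ be a
guard of $\lambda$.

A request that lies in $\hA$ lies in every cut of $\cL_j$ that contains $\hA$.
So if all the guards of $\lambda$ belong to $\lambda'$, then $\cM_j(\lambda) \subseteq \cM_j(\lambda')$ for all $j$.
If also all the guards of $\lambda'$ belong to $\lambda$, then $\lambda=\lambda'$.
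\end{proof}

Let $Z(\lambda)$ be the union of the sets $Z(\hA)$ over the guards $(j,\hA)$ of $\lambda$. Then
\begin{equation} \label{e:light}
x(Z(\lambda)) \leq (k+1)\theta=1/2 \ .
\end{equation}

\begin{lemma} \label{l:share}
Every solution $F$ has subsets $F_\lambda$, one for each label $\lambda$, with the following properties.
\begin{itemize}
\item[{\em (i)}] $V' \cup F_\lambda$ satisfies every request with label $\lambda$.
\item[{\em (ii)}] The sets $F_\lambda$ of the labels with $F \cap Z(\lambda)=\emptyset$ are pairwise disjoint.
\end{itemize}
\end{lemma}
\begin{proof}
Let $F_\lambda$ consist of the nodes of $F$ that belong to $A$ for every $(j,\hA) \in \lambda$ with
$F \cap Z(\hA)=\emptyset$.

For (ii), take two such labels, and say that the guard $(j,\hA)$ of $\lambda$ does not belong to $\lambda'$.
Then $(j,\hA^*) \in \lambda'$ and $F \cap Z(\hA)=\emptyset$.
Hence $F_\lambda \subseteq A$ and $F_{\lambda'} \subseteq A^*$.

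For (i), let $d=(X,s,t)$ have label $\lambda$. Put $F^{-1}=F$, and for $j=0,\ldots,k$ let $F^j$ be an
inclusion-minimal subset of $F^{j-1}$ such that $V_j \cup F^j$ satisfies $d$.
It suffices to show that $F^j \subseteq A$ whenever $(j,\hA) \in \lambda$ and $F \cap Z(\hA)=\emptyset$,
since then $F^k \subseteq F_\lambda$.

Let $Y$ be the hub of $\hA$, and let $\pi$ be an $st$-path in $G[V_j \cup F^j]-X$.
By minimality, $F^j$ is disjoint from $V_j$ and $\pi$ contains all of $F^j$.
The path meets $\partial A$ only in $Y$.
Suppose that some $v \in F^j$ is not in $A$, and let $a$ and $b$ be the first and the last nodes of $\pi$
outside $A$. Either $a \in Y$, or $a=s \in A^*$.
In both cases $a$ is connected in $G_j-X$ to a node of $Y \sm X$; in the second case this is
Lemma~\ref{l:side}(ii). The same holds for $b$.
Since $Y$ is inseparable, $a$ and $b$ are connected in $G_j-X$.
The node $v$ lies strictly between $a$ and $b$ on $\pi$, so it can be removed from $F^j$.
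This contradicts minimality.
\end{proof}

\subsection{The second stage}

Let $c'_v=0$ for $v \in V'$, and $c'_v=c_v$ otherwise.
For a label $\lambda$, a node $v \notin U_\lambda$ and a port $u \in U_\lambda$, a {\em leg} from $v$ to $u$ is
a $vu$-path of $G$ whose only port is $u$.
Let $\ell_\lambda(v,u)$ be the minimum $c'$-cost of the inner nodes of such a leg.
Variables below that refer to a nonexistent leg are omitted.
By Lemma~\ref{l:ports}(i), a request with label $\lambda$ can damage a leg only by deleting its port.

\begin{definition}
A {\em split} with label $\lambda$ consists of an open request $(X,s,t)$ with label $\lambda$ and a partition
$\{S,T\}$ of $U_\lambda \sm X$, such that no component of $G'-X$ meets both $S$ and $T$, the ports in the
component of $s$ are in $S$, and the ports in the component of $t$ are in $T$.
A set $P \supseteq V'$ {\em crosses} the split if $G[P]-X$ has a path from $S$ to $T$.
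\end{definition}

By Lemma~\ref{l:ports}, the sets $S$ and $T$ are nonempty, and the number $N$ of splits is at most $2^{k^3}m$.
If $P \supseteq V'$ crosses all the splits, then it satisfies all the requests.
Indeed, if $P$ does not satisfy $(X,s,t)$, then taking for $S$ the ports in the component of $s$ in $G[P]-X$
gives a split that is not crossed.

A {\em seed} is a triple $\sigma=(\lambda,v,B)$ with $v \notin U_\lambda$, $B \subseteq U_\lambda$ and
$1 \leq |B| \leq k+1$. Buying $\sigma$ means buying $v$ and cheapest legs from $v$ to the ports in $B$.
Its cost is $c(\sigma)=c'_v+\sum_{u \in B} \ell_\lambda(v,u)$.
Further legs from $v$ can then be added one at a time.

Let $R$ be a split with label $\lambda$, failure set $X$ and parts $S,T$.
If $\sigma=(\lambda,v,B)$ and $B \not\subseteq X$, let $W(\sigma,R)$ be the one of $S,T$ that does not contain
the first node of $B \sm X$, in a fixed order of $V$. For all other seeds let $W(\sigma,R)=\emptyset$.
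Buying $\sigma$ and one leg from $v$ to $W(\sigma,R)$ crosses $R$.

Put $\beta=2(k+2)^2$, and consider the following system in the variables $y_\sigma$ and $z_{\sigma u}$,
where $\sigma=(\lambda,v,B)$ is a seed and $u \in U_\lambda$.
\[
\begin{array}{lll}
\mbox{\bf (S)} &
\displaystyle \sum_{\sigma=(\lambda,v,B)} \Big( c(\sigma) y_\sigma+\sum_{u \in U_\lambda}
\ell_\lambda(v,u) z_{\sigma u} \Big) \leq \beta \cdot c(x) & \\[4mm]
& \displaystyle \sum_\sigma \min\Big\{y_\sigma, \sum_{u \in W(\sigma,R)} z_{\sigma u}\Big\}
\geq 1-x(Z(\lambda)) & \mbox{for every split $R$ with label $\lambda$} \\[4mm]
& 0 \leq z_{\sigma u} \leq y_\sigma \leq 1 & \mbox{for all } \sigma,u
\end{array}
\]
Replacing each minimum by a new variable that is at most both of its arguments makes this a linear system of
polynomial size.

The set $V'$, the labels and the ports were built from $x$. We now keep them fixed, and view the occurrences of
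$x$ on the right-hand sides of {\bf (S)} as a parameter.

\begin{lemma} \label{l:valid}
If the parameter is the characteristic vector of a solution $F$, then {\bf (S)} is feasible.
\end{lemma}
\begin{proof}
A label with $F \cap Z(\lambda) \neq \emptyset$ imposes no condition, and we set its variables to zero.
Consider a label with $F \cap Z(\lambda)=\emptyset$, and a component $Q$ of
$G[V' \cup F_\lambda]-U_\lambda$ that is adjacent to some port.
Take a rooted spanning tree of $Q$, and attach every port adjacent to $Q$ as a leaf, by one edge of $G$.
For $v \in Q$ and a port $u$ below $v$, let $p(v,u) \geq \ell_\lambda(v,u)$ be the $c'$-cost of the inner nodes
of the tree path from $v$ to $u$.

We define sets of ports $L(v) \subseteq C(v)$ for $v \in Q$, from the bottom up.
The set $C(v)$ consists of the ports attached to $v$, and of the sets $L(v')$ of the children $v' \in Q$ of $v$.
The set $L(v)$ consists of $\min\{k+1,|C(v)|\}$ ports $u \in C(v)$ with the smallest values $p(v,u)$.
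If $v$ is not the root, the ports in $C(v) \sm L(v)$ are {\em dropped} at $v$.
At the root all the ports in $C(v)$ are dropped. Thus every port adjacent to $Q$ is dropped exactly once.
Call $v$ a {\em center} if some port is dropped at $v$.
For every center $v$ and $\sigma=(\lambda,v,L(v))$, set $y_\sigma=1$, and $z_{\sigma u}=1$ for $u \in C(v)$.
All the remaining variables are zero.

We bound the cost. At a center $v$ at most $k+1$ ports of $C(v)$ are not dropped, and none of them has a larger
value of $p$ than a dropped port. Hence the variables of $v$ cost at most
$$c'_v+2\sum_{u \in C(v)} p(v,u) \ \leq \ c'_v+2(k+2)\sum_{u \ \mathrm{dropped\ at}\ v} p(v,u) \ .$$
A node $a \in Q$ is an inner node of the path from $v$ to a port $u$ dropped at $v$ only if $u \in L(a)$.
So $a$ is an inner node of at most $k+1$ such paths, over all $v$.
The variables of $Q$ therefore cost at most $(1+2(k+2)(k+1))\,c'(Q) \leq \beta\, c'(Q)$.
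Summing over $Q$ and $\lambda$, and using Lemma~\ref{l:share}(ii), we get total cost at most $\beta\, c(F)$.

Now let $R$ be a split with label $\lambda$, failure set $X$ and parts $S,T$.
By Lemmas \ref{l:share}(i) and \ref{l:ports}(ii), $G[V' \cup F_\lambda]-X$ has a path from $S$ to $T$.
Choose one with no inner port. It is not a single edge, as such an edge would belong to $G'-X$.
So some component $Q$ is adjacent to both $S$ and $T$.

We claim that some center $v$ of $Q$ has $C(v)$ meeting both $S$ and $T$. Suppose not.
Let a port of $S$ be dropped at a center $v$ other than the root.
Then $|L(v)|=k+1$, so $L(v)$ has a port outside $X$. This port is in $S$, and it is dropped above $v$.
Repeating the argument, we see that the set $C$ of the root meets $S$. In the same way it meets $T$,
a contradiction.

For the center $v$ given by the claim we have $L(v) \not\subseteq X$, since $|L(v)|=k+1$ or $L(v)=C(v)$.
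So for $\sigma=(\lambda,v,L(v))$ the set $W(\sigma,R)$ is $S$ or $T$, and it meets $C(v)$.
This seed contributes $1$ to the constraint of $R$.
\end{proof}

\begin{lemma} \label{l:rounding}
If {\bf (S)} is feasible for the given vector $x$, then a set $P \supseteq V'$ that crosses all the splits and
has $c(P \sm V')=O(\beta \log (2N)) \cdot c(x)$ can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $y,z$ solve {\bf (S)}. In one trial, buy every seed $\sigma=(\lambda,v,B)$ with probability $y_\sigma$.
If it is bought, buy also a cheapest leg from $v$ to each $u \in U_\lambda$ with probability
$z_{\sigma u}/y_\sigma$. All choices are independent. The expected cost of a trial is at most $\beta\, c(x)$.

Fix a split $R$ and a seed with $y_\sigma>0$, and let $\zeta=\sum_{u \in W(\sigma,R)} z_{\sigma u}$.
The probability that we buy $\sigma$ together with a leg to $W(\sigma,R)$ is at least
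$$y_\sigma\left(1-e^{-\zeta/y_\sigma}\right) \geq (1-1/e)\min\{y_\sigma,\zeta\} \ .$$
By (\ref{e:light}) these minima sum to at least $1/2$.
So the probability that this happens for no seed is at most $e^{-(1-1/e)/2} \leq e^{-1/4}$.

Make $r=\lceil 4\ln (4N) \rceil$ trials. The expected number of splits missed by all of them is at most $1/4$,
and the expected sum of the costs is at most $r\beta\, c(x)$.
Consider the number of missed splits plus this sum divided by $2r\beta\, c(x)$, omitting the second term if
$c(x)=0$. Its expectation is at most $3/4$, and its conditional expectations can be computed exactly.
Fixing the random choices one at a time gives an outcome of value less than $1$.
This outcome misses no split and costs at most $2r\beta\, c(x)$.
\end{proof}

We can now finish the proof of Proposition~\ref{p:round}.
If {\bf (S)} is feasible for $x$, return $P \sm V_0$ for the set $P$ of Lemma~\ref{l:rounding}.
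Since $\log N=O(k^3+\log m)$, the two stages together cost
$O\left((k+1)^2(k^3+\log(mn))\right) \cdot c(x)$.

Otherwise Farkas' Lemma gives a non-negative combination of the constraints of {\bf (S)} in which all the
variables cancel, and which $x$ violates. It is a linear inequality in the parameter, and by
Lemma~\ref{l:valid} it is valid. We take the multipliers on an extreme ray of the cone of combinations that
cancel the variables. This cone is defined by the coefficient matrix alone, so the encoding length does not
depend on that of $x$. This proves Proposition~\ref{p:round}, given Theorem~\ref{t:link}.

\section{Proof of Theorem~\ref{t:link}} \label{s:link}

Fix the round $j$. We maintain a set $P$ of paid nodes, initially $P=V_j$.

\begin{definition}
A $Y$-cut $\hA$ of a $j$-hub $Y$ is {\em active} if it separates two linked pieces of $Y$ and
$Z(\hA) \cap P=\emptyset$. A {\em core} is an inclusion-minimal active cut.
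The {\em halo} $\cH(\hC)$ of a core $\hC$ is the family of active cuts that contain $\hC$ and no other core.
A node set $F$ {\em covers} a cut $\hA$ if $F \cap Z(\hA) \neq \emptyset$.
\end{definition}

Every active cut has weight at least $\theta$, and its co-biset is active.
Adding $F$ to $P$ removes from the family of active cuts exactly those that $F$ covers.

Suppose that two linked pieces $K,K'$ of $Y$ are not connected in $G[P]-Y$.
Let $A$ be the component of $K$ in this graph, and let $A^+$ consist of $A$ and its neighbors in $G$.
Then $\hA$ is active, and every active $Y$-cut with $K$ in its inner part contains $\hA$.
We call these cuts {\em basic}. Every active cut contains a basic one, so the cores can be computed in
polynomial time. Also, if there is no core, then $P$ has the connectivity required of $V_{j+1}$.

\begin{lemma} \label{l:halo}
Let $\hC$ be a core.
\begin{itemize}
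\item[{\em (i)}] $\hC \subseteq \hA$ or $\hC \subseteq \hA^*$ for every active cut $\hA$.
In particular, distinct cores have disjoint inner parts.
\item[{\em (ii)}] $\cH(\hC)$ is closed under intersection and union.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:uncross} and symmetry, for any two active cuts $\hA,\hB$, either both $\hA \cap \hB$ and
$\hA \cup \hB$ are active, or both $\hA \sm \hB$ and $\hB \sm \hA$ are active.
So one of $\hC \cap \hA$ and $\hC \cap \hA^*$ is active, and by minimality it equals $\hC$. This proves (i).

Let $\hA,\hB \in \cH(\hC)$. The biset $\hA \sm \hB$ is contained in $\hA$ and its inner part avoids $C$.
So it contains no core, and is not active. Hence $\hA \cap \hB$ and $\hA \cup \hB$ are active, and both
contain $\hC$. By (i), any other core is contained in $\hA^*$ and in $\hB^*$, so neither of them contains it.
\end{proof}

The next lemma grows a dual solution inside one halo. Its parts (ii) and (iii) play the role of the restricted
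reverse-delete step of \cite{N}: we keep only the nodes needed to reach a given target.

\begin{lemma} \label{l:grow}
For every core $\hC$ one can compute in polynomial time a number $T_C \geq 0$, numbers
$a_C(v) \in [0,T_C] \cup \{\infty\}$ for $v \in V \sm P$, and a piecewise constant family of cuts
$\hD_C(t) \in \cH(\hC)$, $0 \leq t<T_C$, such that the following holds.
\begin{itemize}
\item[{\em (i)}] If $v \in Z(\hD_C(t))$, then $a_C(v) \leq t<a_C(v)+c_v$.
\item[{\em (ii)}] If $a_C(v)<\infty$, then one can compute a node set of cost at most $a_C(v)$ such that every
member of $\cH(\hC)$ not covered by it has $v$ in its outer part.
\item[{\em (iii)}] One can compute a node set of cost at most $T_C$ that covers all of $\cH(\hC)$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $\cH=\cH(\hC)$, and let $\cH^F$ be the family of members of $\cH$ not covered by $F$.
By Lemma~\ref{l:halo}(ii), a nonempty family $\cH^F$ has a unique smallest member.
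This member is a basic cut with respect to $P \cup F$, so it can be computed.

Start with $t_0=0$ and $\hD_0=\hC$, and put $D_{-1}^+=\emptyset$.
Given $\hD_i$, set $a_C(v)=t_i$ for the unpaid nodes $v \in D_i^+ \sm D_{i-1}^+$.
The set $Z(\hD_i)$ is nonempty, as it has positive weight.
Let $v_{i+1}$ be a node in it that minimizes $a_C(v)+c_v$, and let $t_{i+1}$ be this minimum.
If $\cH^{\{v_1,\ldots,v_{i+1}\}}$ is empty, stop with $T_C=t_{i+1}$.
Otherwise let $\hD_{i+1}$ be its smallest member. Nodes that get no value have $a_C(v)=\infty$.

We have $\hD_i \subseteq \hD_{i+1}$. The node $v_{i+1}$ is in $D_{i+1}^+$ and not in the boundary of
$\hD_{i+1}$, so $v_1,\ldots,v_{i+1} \in D_{i+1}$. In particular the process stops within $n$ steps.
A node of $Z(\hD_i)$ either got its value at step $i$ or belongs to $Z(\hD_{i-1})$, so $t_{i+1} \geq t_i$.
Put $\hD_C(t)=\hD_i$ for $t_i \leq t<t_{i+1}$. Then (i) holds by the choice of $t_{i+1}$.

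Let $F_0=\emptyset$. For $i \geq 1$ let $F_i=F_h \cup \{v_i\}$, where $h<i$ is the step at which $v_i$ got its
value. Since $t_i=t_h+c_{v_i}$, induction gives $c(F_i) \leq t_i$.
We show by induction that if $\hA \in \cH^{F_i}$, then $\hD_i$ exists and
$D_i^+ \sm D_{i-1}^+ \subseteq A^+$. This implies (ii) and (iii).

For $i=0$ the statement holds because $\hC \subseteq \hA$. Let $i \geq 1$.
Since $\hA \in \cH^{F_h}$, induction gives $v_i \in A^+$. The unpaid node $v_i$ does not cover $\hA$,
so $v_i \in A$. The cut $\hA \cup \hD_{i-1}$ belongs to $\cH$, and its inner part contains $v_1,\ldots,v_i$.
It is thus not covered by these nodes. So $\hD_i$ exists, and $\hD_i \subseteq \hA \cup \hD_{i-1}$, as required.
\end{proof}

\begin{lemma} \label{l:step}
If there are $\nu \geq 1$ cores, then one can compute in polynomial time an integer $h \geq 1$ and a node set of
cost at most $h\, c(x)/(\theta \nu)$ whose addition to $P$ lowers the number of cores by at least $h/4$.
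\end{lemma}
\begin{proof}
For $v \in V \sm P$ let $I_v(t)$ be the set of cores $\hC$ with $a_C(v) \leq t$.
Say that $v$ is {\em shared} at time $t$ if
$$|I_v(t)| \geq 2 \qquad \mbox{and} \qquad \sum_{\hC \in I_v(t)} (t-a_C(v)) \geq c_v \ .$$
Let $t^*$ be the first time at which some node is shared or some $T_C$ is reached.

Let the {\em load} of $v$ be the sum, over the cores, of the length of $\{t<t^*:v \in Z(\hD_C(t))\}$.
The load of $v$ is at most $c_v$.
If at most one core has $a_C(v)<t^*$, this is Lemma~\ref{l:grow}(i).
Otherwise it follows from Lemma~\ref{l:grow}(i) and the fact that $v$ is not shared before $t^*$.
Since active cuts have weight at least $\theta$, we obtain
$$\theta \nu t^* \ \leq \ \sum_{\hC} \int_0^{t^*} x\big(Z(\hD_C(t))\big)\,dt \ \leq \ \sum_v x_v c_v \ = \ c(x) \ .$$
It therefore suffices to buy a set of cost at most $h t^*$.
After any purchase, the new cores have disjoint inner parts, and each of them contains an old core.

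Suppose that $t^*=T_C$ for some core $\hC$. Buy the set of Lemma~\ref{l:grow}(iii), and put $h=1$.
Every new core contains an old core other than $\hC$, so at most $\nu-1$ cores remain.

Otherwise some node $v$ is shared at time $t^*$. Put $I=I_v(t^*)$ and $h=|I| \geq 2$.
Buy $v$, and for every $\hC \in I$ buy the set of Lemma~\ref{l:grow}(ii). The cost is at most
$c_v+\sum_{\hC \in I} a_C(v) \leq h t^*$.
Consider a new core that contains exactly one old core $\hC$, where $\hC \in I$.
It belongs to $\cH(\hC)$, so it has $v$ in its outer part. As $v$ does not cover it, $v$ is in its inner part.
Hence there is at most one such new core.
So at most $(h+1)/2$ new cores contain only old cores from $I$, and at most $\nu-h$ contain an old core
outside $I$. The number of cores drops by at least $(h-1)/2 \geq h/4$.
\end{proof}

Apply Lemma~\ref{l:step} until no core remains, and let $V_{j+1}$ be the final set $P$.
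A step that lowers the number of cores from $\nu$ to $\nu'$ costs at most
$$\frac{4(\nu-\nu')}{\nu} \cdot \frac{c(x)}{\theta} \ \leq \ 4\,(H(\nu)-H(\nu')) \cdot \frac{c(x)}{\theta} \ .$$
Initially there are at most $n$ cores, by Lemma~\ref{l:halo}(i).
The total cost is thus at most $4H(n)\,c(x)/\theta$.
This proves Theorem~\ref{t:link}, and completes the proof of Theorem~\ref{t:main}.

\section{Concluding remarks and open problems}

Corollary~\ref{c:sn} determines the dependence on $n$ for {\sf Node-Weighted Survivable Network} with fixed $k$.
Our algorithm lists the failure sets, and it would be interesting to obtain a ratio
$k^{O(1)} \log n$ in time polynomial in both $n$ and $k$.
Some growth with $k$ is to be expected, in view of the hardness result of \cite{KKL} for large requirements,
but we have not tried to optimize the exponents.

The first stage compares its cost to the natural relaxation (\ref{e:flow}).
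The second stage uses the additional inequalities given by Lemma~\ref{l:valid}, so we do not obtain an
$O(\log n)$ bound on the integrality gap of (\ref{e:flow}) itself.
Finally, the proof uses that an unpaid node never belongs to a failure set of an augmentation instance.
This has no direct analogue for activation costs \cite{Fuk}, where one may pay again at a node that can fail.
We do not know whether Corollary~\ref{c:sn} extends to that model.

\end{document}
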